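\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ggeo}{G_\infty^{\mathrm{geo}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

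\title[Reductions of arboreal representations in arbitrary degree]{Mod $\p$ reductions of arboreal Galois representations for rational functions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field and let $\phi\in F(t)(x)$ be a non-isotrivial rational function of degree at least $2$. We first prove a primitive prime divisor theorem for several orbits at once, uniformly in the reduction modulo a prime $\p$. We then show that if $\phi$ has separable iterates and is geometrically eventually stable, then for all but finitely many $\p$ the geometric arboreal representations of $\phi$ and $\phi_\p$ are equivariantly isomorphic. Nothing is assumed about the critical orbits or the symmetries of $\phi$. Ferraguti and Micheli proved this for stable, monic, quadratic polynomials over a polynomial ring. As an application, we remove the stability hypothesis for all unicritical polynomials of prime power degree.
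\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a rational function $\phi\in k(t)(x)$ of degree $d\geq 2$, and write $\phi^n$ for its $n$-th iterate. A point is \emph{post-critical} if it is a critical value of some $\phi^n$, and \emph{wandering} if its forward orbit is infinite. When $0$ is not post-critical, the sets $\phi^{-n}(0)$ are the levels of a regular, rooted, $d$-ary tree $\T_\infty(\phi)$. The Galois action on this tree is the \emph{arboreal representation} of $\phi$.

\begin{definition}
Let $k$ and $\phi$ be as above.
\begin{enumerate}
\item The \emph{geometric part} $\Ggeo(\phi)$ of the representation is the image in $\Aut(\T_\infty(\phi))$ of the absolute Galois group of $\overline k(t)$.
\item We call $\phi$ \emph{geometrically eventually stable} if the number of orbits of $\Ggeo(\phi)$ on $\phi^{-n}(0)$ is bounded, and \emph{geometrically stable} if this number is always $1$.
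\item We call $\phi$ \emph{isotrivial} if it is conjugate over $\overline{k(t)}$ to an element of $\overline k(x)$, and \emph{post-critically finite} (PCF) if it has finitely many post-critical points.
\end{enumerate}
\end{definition}

Now take for $k$ a number field $F$. Each finite level of $\Ggeo(\phi)$ survives reduction modulo all but finitely many primes $\p$ of $F$. The exceptional primes depend on the level, and the question is whether one finite set serves for all levels.

Ferraguti and Micheli \cite{FM} answered this for non-isotrivial, monic, quadratic polynomials with coefficients in $F[t]$. Building on work of Hindes \cite{Hindes}, they bounded the squarefree Zsigmondy set of the critical orbit of $\phi_\p$ independently of $\p$. They deduced that the geometric part is unchanged modulo almost every $\p$ when $\phi$ is geometrically stable. For certain PCF maps with constant coefficients, an analogous statement appears in \cite{BGJT}. In higher degree, primitive divisor theorems for a single orbit were proved in characteristic zero by Gratton, Nguyen and Tucker \cite{GNT}, and for polynomials in a fixed positive characteristic by Hindes and Jones \cite{HJ} and by Carney, Hindes and Tucker \cite{CHT}.

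A general rational function has several critical orbits, and one needs prime divisors of one orbit that avoid all the others. In characteristic zero, such primes are found for cubic and unicritical polynomials in \cite{BT,BDGHT}, using the arithmetic of parameters of small height in $\Qb$. That tool is not available over $\Fb_p$. In this paper we replace it by a differential argument, and extend both theorems of \cite{FM} to rational functions of every degree.

\begin{definition}
Let $K$ be a function field, let $\phi\in K(x)$ and let $A\subseteq\PP^1(K)$ be finite. For $a\in A$, a \emph{primitive prime divisor} of $\phi^n(a)$ is a place of $K$ that is a zero of $\phi^n(a)$ and of no other non-zero point $\phi^m(b)$ with $b\in A$ and $m\leq n$. The \emph{squarefree Zsigmondy set} $\mathcal Z_s(\phi,A)$ consists of those $n$ for which some $\phi^n(a)$, with $a\in A$, has no primitive prime divisor of odd multiplicity.
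\end{definition}

A \emph{periodic curve} is a geometrically irreducible curve in $\PP^1\times\PP^1$, over $\overline K$, that dominates both factors and is mapped onto itself by an iterate of $\Phi\coloneqq\phi\times\phi$. Our first result is the following.

\begin{theorem}\label{main_thm}
Let $K/\Qb(t)$ be a finite extension, and let $\phi\in K(x)$ be neither isotrivial nor PCF, with $0$ not post-critical. Let $A\subseteq\PP^1(K)$ be a finite set of wandering points. Suppose that no periodic curve through $(0,0)$ contains a pair of distinct points from the forward orbits of $A$. Then for every $\eps>0$ there is a constant $N$ with the following property. If $a\in A$, $n>N$ and $\p$ has residue characteristic greater than $N$, then at least a proportion $1-\eps$ of the zeros of $\phi_\p^n(a_\p)$, counted with multiplicity, are primitive prime divisors of multiplicity one. In particular, $\mathcal Z_s(\phi_\p,A_\p)$ is bounded independently of such $\p$.
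\end{theorem}

Some hypothesis on periodic curves is needed: if $\phi$ is odd, then $\phi^n(a)$ and $\phi^n(-a)$ have the same zeros. For a single orbit, Corollary \ref{one_orbit} dispenses with this hypothesis and allows $0$ to be post-critical.

The main ingredient is Theorem \ref{independence}. Roughly speaking, it says that far points of two orbits satisfy no differential equation of bounded complexity modulo large primes, unless they lie on a periodic curve. This lets us bound multiple zeros and common zeros by constructing auxiliary differential polynomials.

As in \cite{FM}, we write $(G,\T)\cong_{\mathrm{eq}}(G',\T')$ when there are an isomorphism of topological groups $G\to G'$ and an isomorphism of rooted trees $\T\to\T'$ that intertwine the two actions. Our principal result is the following.

\begin{theorem}\label{gal_rep}
Let $\phi\in F(t)(x)$ be a non-isotrivial rational function of degree $d\geq2$ for which $0$ is not post-critical. Suppose that $\phi$ is geometrically eventually stable, or that it is PCF. Then for all but finitely many primes $\p$ of $F$ we have
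\[(\Ggeo(\phi_\p),\T_\infty(\phi_\p))\cong_{\mathrm{eq}}(\Ggeo(\phi),\T_\infty(\phi)).\]
\end{theorem}

Here $\phi$ may be decomposable, may have automorphisms, and may have colliding or preperiodic critical orbits. Thus $\Ggeo(\phi)$ can have infinite index in $\Aut(\T_\infty(\phi))$, and the proof compares the two groups without computing either. As an application, we show that the stability hypothesis of \cite{FM} is superfluous.

\begin{theorem}\label{unicritical}
Let $q>1$ be a prime power and let $\phi=(x-\gamma)^q-c_1$, with $\gamma,c_1\in F(t)$, be non-isotrivial. If $0$ is not post-critical, then the conclusion of Theorem \ref{gal_rep} holds.
\end{theorem}

Our results have two limitations. First, for maps that are neither isotrivial nor PCF, eventual stability is expected to hold at every non-periodic base point (cf.\ \cite{BT,JL}); we do not prove this. Second, our constants come from compactness arguments and we do not claim that they are effective. For quadratic polynomials, \cite{FM} gives effective constants, and bounds the Zsigmondy set at the small non-degenerate primes as well.

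The paper is organized as follows. Section \ref{sec:bounds} proves Theorem \ref{main_thm}. Section \ref{sec:reduction} combines it with a structure result for iterated monodromy groups and with the Hodge index theorem to prove Theorem \ref{gal_rep}. Section \ref{sec:application} proves Theorem \ref{unicritical}.

\subsection*{Notation and conventions}
We fix an algebraic closure $\Omega$ of $\Qb(t)$, with the derivation $\partial=d/dt$, and we write $u',u'',u^{(j)}$ for derivatives. The derivative of $g\in\Omega(x)$ with respect to $x$ is $\dot g$. The letter $K$ denotes a finite extension of $\Qb(t)$ over which $\phi$ is defined, and $\cP\subseteq\PP^1(\Omega)$ is the set of post-critical points.

A \emph{prime} $\p$ is a valuation of $\Omega$ extending the Gauss valuation attached to a non-archimedean, possibly trivial, valuation of $\Qb$. Reduction is denoted by a subscript $\p$, which we often omit. A statement holds \emph{for large $\p$} if it holds whenever the residue characteristic is zero or exceeds a suitable constant. By spreading out, any finite collection of varieties, morphisms, divisors and identities over $\Qb$ has good reduction at large $\p$. In particular, $K_\p$ is then separable over $\Qb(t)_\p$, with the same degree and genus as $K$, and reduction commutes with $\partial$.

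\emph{Places} of $K_\p$ are normalized valuations trivial on the constants. For distinct $u_1,u_2\in\PP^1(K_\p)$, we let $(u_1,u_2)_w\geq0$ be their order of contact at the place $w$, and we say that they \emph{meet} at $w$ if it is positive. Thus $\sum_w(u_1,u_2)_w=h(u_1)+h(u_2)$. Heights are taken relative to $K$, so places of an extension $K'$ are counted with weight $1/[K':K]$.

The difference $h(\phi(u))-dh(u)$ is bounded uniformly in $u\in\PP^1(\Omega_\p)$ and in large $\p$. Hence the iterated preimages of a given point have uniformly bounded height. Telescoping from a fixed large index also gives
\begin{equation}\label{growth}
h(\phi^n(a)_\p)=(\hh(a)+o(1))\,d^n\quad\text{as $n$ and $\p$ become large},
\end{equation}
where $\hh$ is the canonical height in characteristic zero. By Baker's theorem \cite{Baker}, $\hh(a)>0$ when $\phi$ is non-isotrivial and $a$ is wandering.

\section{Bounding \texorpdfstring{$\mathcal Z_s(\phi_\p,A)$}{the Zsigmondy set}}\label{sec:bounds}

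In this section $\phi$ is neither isotrivial nor PCF. For a wandering point $v\in\cP$, let $N_m(v)$ be the number of critical points $c\neq\infty$ of $\phi^m$ with $\phi^m(c)=v$. Then
\begin{equation}\label{many_critical}
N_m(v)\gg_v d^m\quad\text{for large $m$}.
\end{equation}
Indeed, write $v=\phi^j(c_0)$ with $c_0$ critical and $j\geq1$. Every point of $\phi^{-(m-j)}(c_0)$ is critical for $\phi^m$. The local degrees at these points are bounded, because a wandering orbit visits each critical point at most once.

\subsection{Pulling back differential polynomials}
Extend $\partial$ to the ring $\Omega(Y)[Y',Y'',\ldots]$, and give $Y^{(j)}$ \emph{weight} $j$. The weight of a polynomial is the largest weight of its monomials. For non-constant $g\in\Omega(Y)$, let $P\mapsto P\circ g$ be the differential $\Omega$-endomorphism sending $Y$ to $g(Y)$. It sends $Y^{(j)}$, for $j\geq1$, to $\dot gY^{(j)}$ plus terms of lower order. It is thus an extension of the coefficient field followed by a triangular automorphism, and it preserves weights, coprimality and squarefreeness.

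The \emph{primitive part} of $P\neq0$ is its multiple by an element of $\Omega(Y)^\times$ whose coefficients are coprime polynomials in $Y$. We let $\hgt(P)$ be the degree in $Y$ of the primitive part.

\begin{lemma}\label{unbounded}
If $P$ has positive weight, then the sequence $\hgt(P\circ\phi^m)$ is unbounded.
\end{lemma}
\begin{proof}
Let $P$ be a counterexample of least weight, and let $l\geq1$ be its order. Write $g=\phi^m$. Since
\[\frac{\partial(P\circ g)}{\partial Y^{(l)}}=\dot g\cdot\left(\frac{\partial P}{\partial Y^{(l)}}\circ g\right),\]
the pullbacks of $\partial P/\partial Y^{(l)}$ also have bounded $\hgt$. By minimality this derivative lies in $\Omega(Y)$. So we may assume that $P=Y^{(l)}+b$, with $b$ of order less than $l$. The coefficient of $Y^{(l)}$ in $P_m\coloneqq(P\circ g)/\dot g$ is $1$. Hence all coefficients of $P_m$ are rational functions of bounded degree.

Let $O$ be an infinite forward orbit in $\cP$. Consider $v\in O\setminus\{\infty\}$ at which the coefficients of $b$ are regular, and a critical point $c\neq\infty$ of $g$ above $v$.

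\textbf{Case 1: $l\geq2$.} The chain rule gives
\[\frac{\partial P_m}{\partial Y^{(l-1)}}=\frac{\partial b}{\partial Y^{(l-1)}}\circ g+l\,\frac{\partial(\dot g)}{\dot g}.\]
The coefficients of the first summand are regular at $c$. The coefficient of $Y'$ in the second is $l\ddot g/\dot g$, which has a pole at $c$. Thus a coefficient of $P_m$ has at least $N_m(v)$ poles, contradicting \eqref{many_critical}.

\textbf{Case 2: $l=1$.} At $Y=c$, the polynomial $P\circ g$ takes the value $P(v)=v'+b(v)$. If this is non-zero, then $P_m$ has a pole at every such $c$, which is again impossible. So $P$ vanishes at almost all points of $O$, and therefore so does $P_1$. Since $P_1-P\in\Omega(Y)$, we get $P_1=P$.

This means that the derivation $D$ of $\Omega(Y)$ that extends $\partial$ and satisfies $DY=-b$ commutes with $\phi^*$. Suppose that $D$ has a pole of order $r>0$ at $\phi(u)$, and that $\phi$ has local degree $e$ at $u$. Applying $D$ to a local parameter shows that $D$ has a pole of order $e(r+1)-1$ at $u$. So the sum of $r+1$ over all poles is at least $d$ times itself, and there are no poles. Hence $b$ is a polynomial of degree at most $2$, and $P=0$ is a Riccati equation. Any four of its solutions have constant cross-ratio. After a change of coordinate, almost all points of $O$ therefore lie in $\PP^1(\Qb)$. Then $\phi\in\Qb(x)$, a contradiction.
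\end{proof}

\subsection{Periodic curves}
A \emph{tower} is a sequence $(Z_m)_{m\geq0}$ of irreducible curves in $\PP^1\times\PP^1$, dominating both factors and of geometric genus at most $1$, such that $\Phi(Z_{m+1})=Z_m$. A periodic curve has a self-map of degree at least $2$, so running backwards through its cycle gives a tower. We need a converse and a finiteness statement. Related results are due to Pakovich \cite{Pakovich} and to Bell, Matsuzawa and Satriano \cite{BMS}; a wandering critical point allows a short proof.

\begin{lemma}\label{matching}
Let $(Z_m)$ be a tower over an algebraically closed extension of $\Omega$. Then $Z_0$ contains infinitely many points of $\cP\times\cP$.
\end{lemma}
\begin{proof}
Let $x_m,y_m$ be the coordinate functions on the normalization of $Z_m$. The ratio $\deg y_m/\deg x_m$ does not depend on $m$. Let $v\in\cP$ be wandering and not a branch point of $x_0$, and suppose that $y_0\notin\cP$ wherever $x_0=v$. Consider a point where $x_m$ is a critical point of $\phi^m$ above $v$. Writing $e(\cdot)$ for ramification indices at that point, we have
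\[e(y_m)=e(y_0)\geq e(x_0)\geq2e(x_m).\]
So the ramification divisor of $y_m$ has degree at least $N_m(v)\deg x_m$. By Riemann--Hurwitz its degree is at most $2\deg y_m$, which contradicts \eqref{many_critical}.
\end{proof}

\begin{proposition}\label{towers}
Every curve in a tower is periodic. If $\beta_1,\beta_2$ are not periodic, then only finitely many periodic curves pass through $(\beta_1,\beta_2)$.
\end{proposition}
\begin{proof}
We first draw two consequences from Lemma \ref{matching}.

(a) There is $k_0$ such that, for each non-diagonal component $Z$ of $\phi(X)=\phi(Y)$, all components of $\Phi^{-k_0}(Z)$ have genus at least $2$. Indeed, only finitely many pairs of distinct points of $\cP$ have the same image. So $Z$ does not begin a tower, and K\"onig's lemma applies.

(b) Only finitely many curves of given bidegree begin a tower. Otherwise, take an ultraproduct of towers beginning with pairwise distinct such curves. At each level the bidegrees are bounded, so irreducibility and genus are preserved, and we obtain a tower over an ultrapower of $\Omega$. Its first curve is not defined over $\Omega$, contrary to the lemma.

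Now take a tower, with compatible generic points $(x_m,y_m)$, and put $E=\Omega(x_m,y_m)$. Let $i\geq m$ be maximal with $x_i\in E$. We claim that $[E:\Omega(x_i)]\leq s$, where $s$ depends only on $\phi$. Put $u=x_{i+k_0+1}$. The extension $E(u)/E$ has bounded degree and $E(u)$ has genus at most $1$, so the number of branch points is bounded. Thus its Galois closure $\widetilde E$ has bounded genus. Some $\sigma\in\Gal(\widetilde E/E)$ moves $x_{i+1}$, and by (a) the field $\Omega(u,\sigma u)$ has genus at least $2$. By Riemann--Hurwitz, $\widetilde E$ has bounded degree over this field, which in turn has bounded degree over $\Omega(x_i)$. The claim follows.

Likewise $[E:\Omega(y_j)]\leq s$ for some $j\geq m$. The difference $e=j-i$ is bounded in terms of $\deg y_0/\deg x_0$, so one value of $e$ occurs for infinitely many $m$. By symmetry assume that $e\geq0$. The locus of $(x_i,y_{i+e})$ begins a tower, and for infinitely many $i$ its bidegree is at most $(s,s)$. By (b) some such locus occurs infinitely often. Hence all these loci are periodic, and they belong to a finite set $\mathcal C$ depending only on $\phi$. So each $Z_m$ equals $(1\times\phi^e)(Z)$ for some $Z\in\mathcal C$, and is periodic.

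Finally, suppose that $(1\times\phi^e)(Z)$ contains $(\beta_1,\beta_2)$. Then $\beta_2=\phi^e(u)$ for one of the finitely many $u$ with $(\beta_1,u)\in Z$. Since $\beta_2$ is not periodic, $u$ determines $e$.
\end{proof}

\subsection{Divisible elements}
To obtain statements that are uniform in $\p$, we pass to a limit. Fix primes $\p_i$ of residue characteristic zero or at least $i$, real numbers $\lambda_i\to\infty$, and a non-principal ultrafilter on the indices. Consider the sequences $u=(u_i)$ with $h(u_i)=O(\lambda_i)$ and $u_i\in K'_{\p_i}$, for a finite extension $K'/K$ that may depend on $u$. Modulo the ultrafilter, they form a differential field $\LL$ containing $\Omega$. Put $\sh(u)=\lim h(u_i)/\lambda_i$. Then $\sh$ vanishes on $\Omega$, and
\begin{equation}\label{height_rules}
\sh(\phi(u))=d\,\sh(u),\qquad\sh(u')\leq2\,\sh(u).
\end{equation}

The \emph{mass} of a sequence of functions $f_i$ on the places of $K_{\p_i}$ is $\lim\sum_wf_i(w)/\lambda_i$. The mass of a sequence of sets is that of their indicator functions. We write $O_w(1)$ for a term that vanishes outside boundedly many places and is bounded, both uniformly in $i$. Such a term has mass zero.

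The error terms in Weil's height machine come from finitely many polynomial identities, which persist modulo large primes, so they disappear in the limit. Thus the generic point $\xi\in W(\LL)$ of a projective variety $W/\Omega$ defines an additive, functorial height on divisor classes, which is non-negative on effective classes. On a curve it is therefore proportional to the degree.

\begin{definition}
An element $x\in\LL$ is \emph{divisible} if $\sh(x)>0$ and it is given together with elements $x_0=x,x_1,x_2,\ldots\in\LL$ such that $\phi(x_{m+1})=x_m$.
\end{definition}

The example to keep in mind is $x=(\phi^{n_i}(a)_{\p_i})$, where $a$ is wandering, $n_i\to\infty$ and $\lambda_i=d^{n_i}$. By \eqref{growth} it satisfies $\sh(x)=\hh(a)$.

The next lemma plays the role that Malmquist's theorem plays for meromorphic solutions of differential equations.

\begin{lemma}\label{siu}
Let $u_1,\ldots,u_s\in\LL$ be algebraically independent over $\Omega$. Let $E\subseteq\LL$ have finite degree $\delta$ over $\Omega(u_1,\ldots,u_s)$, and let $x\in E$. Let $\delta_j$ be the degree of $E$ over $\Omega(x,u_i:i\neq j)$ if this is finite, and $0$ otherwise. Then
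\[\delta\,\sh(x)\leq\Big(\sum_j\delta_j\Big)\Big(\sum_j\sh(u_j)\Big).\]
\end{lemma}
\begin{proof}
Choose a projective model of $E$ on which $x$ and the $u_j$ are morphisms to $\PP^1$. The classes $H=\sum u_j^*\mathcal O(1)$ and $H_0=x^*\mathcal O(1)$ are nef, with $H^s=s!\,\delta$ and $H^{s-1}H_0=(s-1)!\sum\delta_j$. Siu's inequality \cite[Theorem 2.2.15]{Laz} says that $H-\lambda H_0$ is big for rational $\lambda>0$ with $H^s>s\lambda H^{s-1}H_0$. So $\lambda\,\sh(x)\leq\sum\sh(u_j)$ whenever $\lambda\sum\delta_j<\delta$.
\end{proof}

\begin{theorem}\label{independence}
Let $x,y\in\LL$ be divisible.
\begin{enumerate}
\item The elements $x,x',x'',\ldots$ are algebraically independent over $\Omega$.
\item If $x,y$ are algebraically dependent over $\Omega$, then each $(x_m,y_m)$ is the generic point of a periodic curve.
\item Otherwise $x,y,x',y',x'',y'',\ldots$ are algebraically independent over $\Omega$.
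\end{enumerate}
\end{theorem}
\begin{proof}
Note that $\Omega(x_m,\ldots,x_m^{(j)})$ is a finite extension of $\Omega(x,\ldots,x^{(j)})$ for all $m$ and $j$.

(1) Suppose not, and let $l\geq1$ be minimal such that $x,\ldots,x^{(l)}$ are dependent. Let $P_m$ be the irreducible relation among $x_m,\ldots,x_m^{(l)}$. Since $P_{m+1}$ divides $P_m\circ\phi$, the weights do not increase. After replacing $x$ by some $x_m$, they are constant, and then $P_m$ is the primitive part of $P_0\circ\phi^m$. If $P_m$ involves $Y$, apply Lemma \ref{siu} to $x_m$, with $u_j=x_m^{(j)}$. Here $\delta=\hgt(P_0\circ\phi^m)$, the $\delta_j$ are bounded by the weight, and $\sh(u_j)\leq2^j\sh(x_m)$. So $\delta$ is bounded, contrary to Lemma \ref{unbounded}.

Taking all $\p_i$ trivial in (1) gives the following fact:
\begin{equation}\label{dense}
\text{a non-zero $P\in\Omega[Y,Y',\ldots]$ has finitely many zeros in any wandering orbit.}
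\end{equation}

(2) Let $W$ be the smooth projective curve with function field $\Omega(x_m,y_m)$, and let $\xi\in W(\LL)$ be its generic point. By Proposition \ref{towers}, it suffices to show that $W$ has genus $g_W\leq1$. We follow Grauert \cite{Grauert}. The first jet space $J\to W$ attached to $\partial$ is a torsor under the tangent bundle. The functions on $J$ of degree at most $3$ along the fibres form a vector bundle on $W$, with graded pieces $\omega_W^{j}$ for $0\leq j\leq3$. Fix $\alpha\in W(\Omega)$. The twist of this bundle by $-\alpha$ has Euler characteristic $8(g_W-1)-4$. If $g_W\geq2$, there is thus a non-zero regular function $\psi$ on $J$ that vanishes on the fibre over $\alpha$.

By (1), the value $u\in\LL$ of $\psi$ at the jet of $\xi$ is non-zero. Fix a finite affine cover of $W$. At each place $w$, there is a chart in which the coordinates of $\xi$, and hence their derivatives, have valuation at least $-O_w(1)$. Therefore $w(u)\geq(\xi,\alpha)_w-O_w(1)$. Summing over $w$ gives $0\geq\sh(x_m)/\deg x_m$, which is absurd.

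(3) Suppose not. Choose a minimal pair $(k,l)$ such that $x,\ldots,x^{(k)},y,\ldots,y^{(l)}$ are dependent. By symmetry assume that $l\geq1$. Let
\[Q_m\in\Omega[X,\ldots,X^{(k)},Y,\ldots,Y^{(l)}]\]
be the irreducible relation for $(x_m,y_m)$. By minimality and (1), it involves both $X^{(k)}$ and $Y^{(l)}$. As before, we may assume that its weight is independent of $m$. Put $Q=Q_0$ and $g=\phi^m$, and let $Q\circ g$ denote the pullback in both $X$ and $Y$. Then $Q\circ g=q_mQ_m$, where $q_m\in\Omega(X,Y)$ is regular wherever $X,Y,g(X),g(Y)$ are finite. In particular, $Q_m$ has degree $O(d^m)$ in $X$ and in $Y$.

Put $S_X=\partial Q/\partial X^{(k)}$ and $S_Y=\partial Q/\partial Y^{(l)}$, and let $E_0=\Omega(x_m,\ldots,x_m^{(k)},y_m,\ldots,y_m^{(l)})$. Differentiating $Q(x,y)=0$ gives
\begin{equation}\label{prolongation}
x_m^{(k+1)}=\sigma-\rho\,y_m^{(l+1)},\qquad\text{where }\sigma\in E_0\text{ and }\rho=\frac{S_Y(x,y)\,\dot g(y_m)}{S_X(x,y)\,\dot g(x_m)}.
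\end{equation}
The element $y_m^{(l+1)}$ is transcendental over $E_0$: otherwise all derivatives of $x_m$ would be algebraic over $E_0$, contrary to (1). We will apply Lemma \ref{siu} to $x_m\in E\coloneqq E_0(y_m^{(l+1)})$, with
\[(u_j)=(x_m',\ldots,x_m^{(k+1)},y_m',\ldots,y_m^{(l+1)}).\]

\textbf{Step 1: a lower bound for $\delta$.} By \eqref{dense}, there is a wandering $v\in\cP\setminus\{\infty\}$ such that the resultant of $Q$ and $S_Y$ with respect to $Y^{(l)}$ stays non-zero when each $X^{(j)}$ is replaced by $v^{(j)}$. Then $Q(v,\cdot)$ has an irreducible factor $P$ of order $l$. This factor is simple and does not divide $S_Y(v,\cdot)$. Both $v$ and $P$ are independent of $m$.

View the primitive part of $P\circ g$ as a polynomial in $Y$ over $\Omega(Y',\ldots,Y^{(l)})$. It has $\hgt(P\circ g)$ roots, and by primitivity none lies in $\Omega$. Since pullback preserves squarefreeness and coprimality, they are distinct simple roots of $Q(v,\cdot)\circ g$, and they are not roots of $S_Y(v,\cdot)\circ g$.

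Let $c\neq\infty$ be a critical point of $g$ above $v$, and put $\kappa=\Omega(X',\ldots,X^{(k)},Y',\ldots,Y^{(l)})$. Under the specialization $X^{(j)}\mapsto c^{(j)}$, the function $(Q\circ g)|_{X=c}$ becomes $Q(v,\cdot)\circ g$. Hensel's lemma lifts the simple roots just found. So $(Q\circ g)|_{X=c}$ has at least $\hgt(P\circ g)$ roots $\eta\in\overline\kappa\setminus\Omega$ at which $S_Y\circ g\neq0$. As $q_m(c,Y)$ is a non-zero element of $\Omega(Y)$, each point $(c,\eta)$ lies on the plane curve $Q_m=0$ over $\kappa$. Moreover $\dot g(\eta)\neq0$ and $\dot g(c)=0$, so $1/\rho$ is regular and vanishes there.

Suppose that $N_m(v)\hgt(P\circ g)>0$. Then $Q_m\notin\kappa$, so $\kappa$ embeds in $E_0$, and $E_0$ is the function field of this curve. Every pole of $\rho$ is a pole of the function \eqref{prolongation}, on the same curve over $\kappa(y_m^{(l+1)})$. Hence the $u_j$ are algebraically independent and
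\[\delta\geq N_m(v)\hgt(P\circ\phi^m).\]

\textbf{Step 2: an upper bound for $\delta_j$.} The polynomials $Q_m$ and $\partial Q_m$ are coprime, because $Q_m$ is irreducible and does not divide the coefficient of $Y^{(l+1)}$ in $\partial Q_m$. If $\delta_j\neq0$, then $x_m$ and the $u_i$ with $i\neq j$ are algebraically independent. Over the field they generate, $(y_m,u_j)$ is a common zero of two coprime polynomials of bidegree $(O(d^m),O(1))$. B\'ezout's theorem gives $\delta_j=O(d^m)$.

By \eqref{height_rules}, the ratios $\sh(u_j)/\sh(x_m)$ are bounded independently of $m$. So Lemma \ref{siu} yields $N_m(v)\hgt(P\circ\phi^m)=O(d^m)$. In view of \eqref{many_critical}, this contradicts Lemma \ref{unbounded}.
\end{proof}

\begin{corollary}\label{lifting}
Let $a,b\in\PP^1(\Omega)$ be wandering, let $Z$ be a periodic curve, and let $\mathcal Q\subseteq\PP^1(\Omega)$ be a finite union of forward orbits. The following hold for large $\p$.
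\begin{enumerate}
\item For every $n$, if $\Phi^n(a,b)$ lies on $Z$ modulo $\p$, then it lies on $Z$.
\item Reduction modulo $\p$ is injective on $\mathcal Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Suppose that there are counterexamples $(\p_i,n_i)$ with residue characteristic tending to infinity. Allow $Z$ to vary in its cycle, and take $n_i$ minimal. Then $n_i\to\infty$. Apply Theorem \ref{independence}(2) to $x=(\phi^{n_i}(a))$ and $y=(\phi^{n_i}(b))$. The locus of $(x_1,y_1)$ is periodic, so it is the predecessor in the cycle of the locus of $(x,y)$. Hence $n_i-1$ is a counterexample for some $i$, a contradiction.

(2) Suppose that $\phi^n(a)\equiv\phi^m(b)$ with $a$ wandering and $n$ large. By \eqref{growth}, $b$ is wandering and $|n-m|$ is bounded. So it suffices to apply (1) to the diagonal and finitely many pairs of points, and to exclude finitely many further congruences.
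\end{proof}

\subsection{Multiple zeros and common zeros}
Derivatives are a classical tool for bounding greatest common divisors over function fields; see \cite{CZ} for the case of $S$-units. In our setting, a count of parameters produces the auxiliary function, and Theorem \ref{independence} shows that it is non-zero.

\begin{proposition}\label{zeros}
Let $x,y\in\LL$ be divisible, and let $\beta_1,\beta_2\in\PP^1(\Omega)\setminus\cP$.
\begin{enumerate}
\item The function $w\mapsto\max\{(x,\beta_1)_w-1,0\}$ has mass zero.
\item If $x,y$ are algebraically independent over $\Omega$, then the set of places where $x$ meets $\beta_1$ and $y$ meets $\beta_2$ has mass zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $m$ and put $N=d^m$. Extend the ground field and choose the coordinate so that the $N$ points of $\phi^{-m}(\beta_1)$ and the $N$ points of $\phi^{-m}(\beta_2)$ are rational and finite. This does not change the masses in question.

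(1) Choose a non-zero $P\in\Omega[Y,Y']$, of degree at most $\sqrt N$ in each variable, that vanishes at $(\alpha,\alpha')$ for every $\alpha\in\phi^{-m}(\beta_1)$. By Theorem \ref{independence}(1), the element $u=P(x_m,x_m')$ is non-zero. By \eqref{height_rules}, $\sh(u)\leq3\sh(x)/\sqrt N$. We have $(x,\beta_1)_w=\max_\alpha(x_m,\alpha)_w+O_w(1)$, and differentiation lowers valuations by at most $1+O_w(1)$. Therefore
\[\max\{w(u),0\}\geq(x,\beta_1)_w-1-O_w(1).\]
So the mass is at most $3\sh(x)/\sqrt N$. Now let $m\to\infty$.

(2) Fix $M\geq1$. Let $\nu(r)$ be the number of monomials of weight at most $r$ in $X',Y',X'',Y'',\ldots$. Like the partition function, it grows subexponentially. So there is $r$, depending only on $M$, with $\nu(r+M)\leq2\nu(r)$.

Put $D=\lfloor N\sqrt{2M}\rfloor$. Consider the differential polynomials $Q$ over $\Omega$ of weight at most $r$ and of degree at most $D$ in each of $X$ and $Y$. They form a space of dimension $(D+1)^2\nu(r)>2MN^2\nu(r)$. Impose the conditions
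\begin{equation}\label{conditions}
\partial^jQ\equiv0\bmod(X-\alpha_1,Y-\alpha_2)\qquad\big(0\leq j<M,\ \alpha_i\in\phi^{-m}(\beta_i)\big).
\end{equation}
By the Leibniz rule, the condition of index $j$ is $\Omega$-linear on the space cut out by the earlier ones. For each $j$ and each pair $(\alpha_1,\alpha_2)$, it consists of at most $\nu(r+M)$ equations. Hence there is a solution $Q\neq0$.

By Theorem \ref{independence}(3), the element $u=Q(x_m,y_m)$ is non-zero. Also
\[\sh(u)\leq(D+C_M)\,\frac{\sh(x)+\sh(y)}{N},\]
where $C_M$ depends only on $M$. At all but boundedly many places $w$ of our set, $(x_m,y_m)$ reduces to some $(\alpha_1,\alpha_2)$, and all derivatives of $x_m$ and $y_m$ are integral. By \eqref{conditions}, the functions $u,u',\ldots,u^{(M-1)}$ vanish at $w$. The characteristic is zero or exceeds $M$, so $w(u)\geq M$. Thus the mass is at most
\[\frac{\sqrt{2M}+C_M/N}{M}\,(\sh(x)+\sh(y)).\]
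Let $m\to\infty$, and then $M\to\infty$.
\end{proof}

\subsection{The proof of Theorem \ref{main_thm}}
By \eqref{growth}, Theorem \ref{main_thm} is the case $V=\{0\}$ of the following statement.

\begin{theorem}\label{many_targets}
Let $A\subseteq\PP^1(K)$ be a finite set of wandering points, and let $\cA$ be the union of their forward orbits. Let $V\subseteq\PP^1(K)\setminus\cP$ be finite. Suppose that no periodic curve meeting $V\times V$ contains a pair of distinct points of $\cA$. Let $a\in A$, $\beta\in V$ and $\eps>0$. Then for large $n$ and large $\p$, there are at least $(\hh(a)-\eps)d^n$ places $w$ of $K_\p$ such that:
\begin{enumerate}
\item $(\phi^n(a),\beta)_w=1$;
\item no other pair of distinct points $(\phi^m(b),\beta^*)$, with $b\in A$, $\beta^*\in V$ and $m\leq n$, meets at $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Otherwise, form $\LL$ from a sequence of counterexamples $(\p_i,n_i)$, with $\lambda_i=d^{n_i}$, and put $x=(\phi^{n_i}(a))$. The function $(x,\beta)_w$ has mass $\hh(a)$. By Proposition \ref{zeros}(1), so does the set of places satisfying (1). The pairs with $m<n_i-J$ meet on a set of mass $O(d^{-J})$. Fix $J$ for which this is less than $\eps$.

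There remain finitely many pairs $(y,\beta^*)\neq(x,\beta)$, where $y=(\phi^{n_i-j}(b))$ and $0\leq j\leq J$. It suffices to show that the places where $x$ meets $\beta$ and $y$ meets $\beta^*$ have mass zero. If $x,y$ are algebraically independent, this is Proposition \ref{zeros}(2). Otherwise $(x,y)$ lies on a periodic curve $Z$. If $x=y$, then $Z$ is the diagonal and $\beta\neq\beta^*$. If $x\neq y$, then $Z$ contains a pair of distinct points of $\cA$, by Corollary \ref{lifting}(1). In both cases $(\beta,\beta^*)\notin Z$. So $(\beta,\beta^*)$ reduces to a point of $Z$ at only boundedly many places.
\end{proof}

\begin{corollary}\label{one_orbit}
Suppose that infinitely many points occur as zeros of odd multiplicity of iterates of $\phi$. Then for every wandering $a\in\PP^1(K)$, the set $\mathcal Z_s(\phi_\p,\{a_\p\})$ is bounded independently of large $\p$.
\end{corollary}
\begin{proof}
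These points have bounded height, so one of them, say $\alpha$, lies neither in $\cP$ nor in the forward orbit of $0$. In particular, $\alpha$ is not periodic. Let $m$ be minimal with $\phi^m(\alpha)=0$. The local degree $e$ of $\phi^m$ at $\alpha$ is odd. A periodic curve containing two distinct points of the orbit of $a$ is the graph of an iterate of $\phi$, or its transpose, so it misses $(\alpha,\alpha)$.

Theorem \ref{many_targets}, applied over $K(\alpha)$, gives $\gg d^n$ places at which $\phi^{n-m}(a)$ meets $\alpha$ simply. At all but boundedly many of them, $K(\alpha)/K$ is unramified and $\phi^n(a)$ has valuation $e$. The non-zero terms $\phi^{n-j}(a)$ with $j>J$ have $O(d^{n-J})$ zeros in total. If a term with $0<j\leq J$ vanishes at one of our places, then there $\phi^{m-j}(\alpha)$ meets $0$ (for $j\leq m$), or $\phi^{j-m}(0)$ meets $\alpha$ (for $j>m$). This happens at boundedly many places. Taking $J$ large proves the claim.
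\end{proof}

For a non-isotrivial, monic, quadratic polynomial, the hypothesis of the corollary just says that $\phi$ is not a square, as in \cite{FM}.

\section{Comparing arboreal representations modulo primes}\label{sec:reduction}

For $\beta\notin\cP$, let $\T(\beta)$ be its tree of preimages. We call $\beta\in\PP^1(K)\setminus\cP$ \emph{eventually stable} if $\Gal(\Omega/K)$ has boundedly many orbits on the levels of $\T(\beta)$. Equivalently, it has finitely many orbits on the space of infinite paths from the root, and these orbits are then open. The property is insensitive to finite extensions of $K$, passes to preimages, and implies that $\beta$ is not periodic. We will prove the following form of Theorem \ref{gal_rep}.

\begin{theorem}\label{forest}
Let $\phi\in K(x)$ be non-isotrivial, and let $V\subseteq\PP^1(K)\setminus\cP$ be finite. Suppose that $\phi$ is PCF or that every point of $V$ is eventually stable. Let $G$ be the image of $\Gal(\Omega/K)$ in $\prod_{\beta\in V}\Aut(\T(\beta))$, and let $G_\p\subseteq G$ be the image of the decomposition group of $\p$. Then $G_\p=G$ for large $\p$.
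\end{theorem}

For large $\p$, the post-critical set of $\phi_\p$ is the reduction of $\cP$, and it misses $V_\p$ by \eqref{growth}. So reduction identifies $\T(\beta)$ with $\T(\beta_\p)$. The decomposition group surjects onto the absolute Galois group of $K_\p$, and hence $G_\p$ is identified equivariantly with the arboreal Galois group over $K_\p$. Thus Theorem \ref{gal_rep} is the case $K=\Qb(t)$, $V=\{0\}$.

We may enlarge $K$ when proving Theorem \ref{forest}, since a given finite extension keeps its degree modulo large $\p$.

We will use Grothendieck's specialization theorem \cite[Exp.\ XIII, \S2]{SGA1}. For a smooth proper relative curve with finitely many disjoint sections removed, it identifies the prime-to-$p$ fundamental groups of the geometric generic and special fibres, together with their inertia subgroups. Here $p$ is the residue characteristic. The order of $G$ involves only primes at most $d$, so the theorem has the following consequence.

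\begin{lemma}\label{tame}
If a closed normal subgroup $N\subseteq G$ contains the inertia groups at all but finitely many places of $K$, then $G_\p N=G$ for large $\p$.
\end{lemma}
\begin{proof}
For large $\p$, the curve with function field $K$ has good reduction and the exceptional places stay distinct. Every finite Galois cover corresponding to a quotient of $G/N$ then has smooth, connected reduction, so its decomposition group is its whole Galois group.
\end{proof}

If $\phi$ is PCF, we can take $N=1$, which proves Theorem \ref{forest} in that case. From now on $\phi$ is not PCF.

\subsection{Removing symmetries}

\begin{lemma}\label{symmetries}
It suffices to prove Theorem \ref{forest} when the diagonal is the only periodic curve meeting $V\times V$.
\end{lemma}
\begin{proof}
By Proposition \ref{towers}, finitely many non-diagonal periodic curves $Z$ meet $V\times V$. Let $(Z_m)$ be the tower that starts at $Z$ and runs backwards through its cycle. Call two infinite paths $(u_m),(v_m)$ starting in $V$ \emph{linked} if, for one such $Z$, we have $(u_m,v_m)\in Z_m$ for all $m$. This relation is closed and symmetric. Only finitely many curves $Z_m$ occur, so each path is linked to finitely many paths. No path is linked to itself, since its vertices would lie in a finite set and its root would be periodic. By compactness, there is a level $n_0$ at which any two linked paths differ.

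Enlarge $K$ so that the curves $Z_m$ and the vertices of level $n_0$ are defined over $K$. Then the relation is $G$-invariant, and no $G$-orbit is linked to itself. Let $U$ be the union of a maximal family of pairwise unlinked orbits, and let $N$ be the kernel of the action on $U$. Every other orbit $O$ contains a path linked to $U$, and this path has finite $N$-orbit. It is therefore fixed by $N\cap G'$ for some open normal subgroup $G'$ of $G$. Being normal, $N\cap G'$ acts trivially on $O$. So after a further finite extension of $K$, the group $G$ acts faithfully on $U$.

The set $U$ is open and closed, so it consists of the paths through a set $V^*$ of vertices of a single level. We may assume that these are $K$-rational, and it suffices to prove the theorem for $V^*$. Suppose that a non-diagonal periodic curve met $V^*\times V^*$. Following that point forwards and backwards through the cycle of the curve would give two linked paths in $U$, which is impossible.
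\end{proof}

From now on $V$ is as in the lemma, and the critical points of $\phi$ are $K$-rational.

\subsection{The groups generated by wandering inertia}
Choose a set $A\subseteq\cP$ with one point in each grand orbit containing a wandering critical point, and put $\cA=\bigcup_{n\geq0}\phi^n(A)$. Taking the points far enough along their orbits, we may assume that no point of $\phi(\cA)$ is a critical value of $\phi$, and that each has exactly one preimage in $\cP$. The sets
\[\cP_j\coloneqq\cP\setminus\phi^j(\cA)\]
are finite. We have $\phi^n(\cP_j)\subseteq\cP_{n+j}$, and $\cP_n$ contains the critical values of $\phi^n$. By Corollary \ref{lifting}(2), reduction is injective on $\cP\cup V$ for large $\p$, so these properties persist modulo $\p$.

For $y\notin\cP$, let $\Gamma(y)\subseteq\Aut(\T(y))$ be the profinite iterated monodromy group. It is the inverse limit of the monodromy groups of the covers $\phi^m\colon\PP^1_\Omega\to\PP^1_\Omega$, with base point $y$. Let $R_j(y)$ be the closed normal subgroup generated by the inertia groups at the points of $\phi^j(\cA)$, and put $R(y)=R_0(y)$. Up to an isomorphism of trees, these groups do not depend on $y$. The same definitions apply to $\phi_\p$ over $\Omega_\p$.

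\begin{lemma}\label{groups}
Let $\p$ be large, and let $y$ be a vertex of one of the trees $\T(\beta)$ with $\beta\in V$.
\begin{enumerate}
\item Reduction identifies $\Gamma(y)$ with $\Gamma(y_\p)$, and $R_j(y)$ with $R_j(y_\p)$.
\item $R_{n+j}(y)=\prod_{v\in\phi^{-n}(y)}R_j(v)$, where each factor acts on its own subtree.
\item The absolute Galois group of $K_\p(y)$ normalizes $R_j(y)$. If $\phi$ has good reduction at a place $w$ of $K_\p(y)$, and $y$ meets no point of $\cP_j$ there, then inertia at $w$ acts through $R_j(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $m$, apply the specialization theorem to $\PP^1\setminus\cP_m$ over the valuation ring of $\p$, with base point $y$.

(2) A point $u\in\phi^{n+j}(\cA)$ is not a critical value of $\phi^n$. Exactly one point $u_0\in\phi^{-n}(u)$ is post-critical, and $u_0\in\phi^j(\cA)$. So an inertia group at $u$ fixes level $n$ and acts on just one subtree $\T(v)$, as an inertia group at $u_0$. Every inertia group at $u_0$ in every $\Gamma(v)$ arises in this way.

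(3) Let $z$ be transcendental, and consider the splitting field of $\phi^m(x)=z$ over $K_\p(z)$. The image of $R_j$ is normal in its Galois group, because the points of $\cA$ are rational. The fixed field defines a cover of $C\times\PP^1$, where $C$ is the curve of places of good reduction. This cover is unramified along the fibres over $C$, since $\phi$ has separable reduction. It is also unramified along all horizontal divisors other than the sections in $\cP_j$. By purity of the branch locus, it is \'etale away from these sections. Pull it back along $y$, and let $m\to\infty$.
\end{proof}

The quotient $R/R_1$ need not be finite, but generation in it can be tested at a finite level. Frattini subgroups are used in this way by Serre \cite[\S10.6]{Serre} and, for PCF maps, in \cite{BGJT}. For polynomials all of whose finite critical points wander, Zhu \cite{Zhu} obtains a finer description of $\Gamma$.

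\begin{proposition}\label{frattini}
There is an integer $k$, depending only on $\phi$ and $A$, with the following property. If a closed subgroup $U$ satisfies $R_1(y)\subseteq U\subseteq R(y)$ and has the same image as $R(y)$ on level $k$, then $U=R(y)$.
\end{proposition}
\begin{proof}
We may use a base point $z$ transcendental over $\Omega$. Then $\Gamma=\Gamma(z)$ is the Galois group over $\Omega(z)$ of the field generated by $\T(z)$. For a vertex $v$, let $L_v/\Omega(v)$ be the extension with group $\Gamma(v)/R(v)$. It is unramified outside $\cP_0$, so its group is topologically finitely generated. We claim that $\Gamma/R$ is virtually nilpotent.

Fix $a\in A$ and $m$ with $N_m(a)>|\cP_0|$, and let $v$ have level $m$. Let $E\subseteq L_v\cap L_z(v)$ have finite degree $s$ over $\Omega(v)$, and put $E_0=E\cap L_z$. By Galois theory $E=E_0(v)$, so $[E:E_0]\leq d^m$. Since $E_0$ is unramified over $z=a$, the different of $E/E_0$ has degree at least $sN_m(a)$. Applying Riemann--Hurwitz to $E/\Omega(v)$ and to $E/E_0$ gives
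\[s|\cP_0|\geq2g_E-2\geq-2d^m+sN_m(a).\]
Thus $s\leq2d^m$, and $L_v\cap L_z(v)$ is finite over $\Omega(v)$.

Let $\Gamma'$ be the pointwise stabilizer of level $m$, and let $H_v,H_z\subseteq\Gamma'$ be the normal subgroups fixing $L_v,L_z$. We have just shown that $H_zH_v$ is open. So $\Gamma''=\bigcap_vH_zH_v$ is open, where $v$ runs over level $m$. Modulo $H_z$, a commutator of $d^m$ elements of $\Gamma''$ can be written with one entry in each $H_v$. It then lies in $\bigcap_vH_v$. By Lemma \ref{groups}(2), this intersection is $R_m\subseteq H_z$. Hence the image of $\Gamma''$ in $\Gamma/R$ is nilpotent, as claimed.

By Lemma \ref{groups}(2) again, an open subgroup of $R/R_1$ embeds in $(\Gamma/R)^d$. So $R/R_1$ has an open normal subgroup that is a product of finitely generated pro-$\ell$ groups, with $\ell\leq d$. The Frattini subgroup of $R/R_1$ is therefore open. Choose $k$ so that it contains the image of the stabilizer of level $k$ in $R$.
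\end{proof}

\subsection{Distributing the inertia groups}
Theorem \ref{many_targets} will give us one conjugate of each inertia group, but Proposition \ref{frattini} requires all of them. We obtain them from the next lemma. It is a version, uniform in $\p$, of an estimate underlying the equidistribution of small points (cf.\ \cite{Faber}).

Let $\pi\colon W\to\PP^1$ be a finite morphism over $K$, where $W$ is a smooth, projective, geometrically connected curve. Let $S$ be a finite set of places outside which $\phi$ has good reduction and $\pi$ extends to a finite morphism of smooth models. Let $b\in W(K)$, and let $z\neq b$ be a point of $W$ that is separable of degree $D$ over $K_\p$. For a set $\Sigma$ of places of $K_\p$ outside $S$, put
\[i_\Sigma(z,b)=\frac1D\sum_{z^*}\sum_{w\in\Sigma}(z^*,b)_w.\]
Here $z^*$ runs over the conjugates of $z$, and each $w$ is extended to $\Omega_\p$.

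\begin{lemma}\label{hodge}
Let $\beta\in V$ and $\eps>0$. If $\p$, $n$ and $D$ are large and $\phi^n(\pi(z))=\beta$, then
\[i_\Sigma(z,b)\leq\frac{\hh(\pi(b))}{\deg\pi}+\eps.\]
\end{lemma}
\begin{proof}
Choose smooth projective surfaces $\mathcal W_j$, fibred over the base curve, that are models of $W$ and agree with the given model outside $S$. We require that each dominates the previous one, and that $g_j=\phi^j\circ\pi$ is a morphism on $\mathcal W_j$. The class $\Lambda_j=g_j^*\mathcal O(1)/\deg g_j$ is nef, has square zero, and has degree $1$ on the fibres. Let $B_j$ be the section of $\mathcal W_j$ given by $b$.

Fix $j<l$, pull everything back to $\mathcal W_l$, and reduce modulo a large $\p$. The class $g_{i+1}^*\mathcal O(1)-d\,g_i^*\mathcal O(1)$ is a fixed number of fibres minus an effective vertical divisor. So $\Lambda_l-\Lambda_j$ is numerically $O(d^{-j})$ fibres minus an effective vertical divisor. By the projection formula,
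\[\Lambda_l\cdot B_j\leq\Lambda_j\cdot B_j+O(d^{-j})=\frac{\hh(\pi(b))}{\deg\pi}+O(d^{-j}).\]

Let $\zeta$ be $1/D$ times the closure of $z$. The vertices of $\T(\beta)$ have bounded height, so $\zeta\cdot\Lambda_i=O(d^{-i})$ for $i\leq l\leq n$. Let $\omega$ be the canonical class of $\mathcal W_l$. The sum of $\Lambda_0$ and a fibre is big, so a multiple of it exceeds $\omega$ by a fixed effective divisor. For large $D$ this divisor does not contain $z$, and hence $\omega\cdot\zeta\leq O_l(1)$. Adjunction then gives $-\zeta^2\leq O_l(1/D)$.

The classes $\Theta=\zeta-\Lambda_l$ and $\Xi=B_j-\Lambda_j$ have degree zero on the fibres. By the Hodge index theorem, the intersection form is negative semidefinite on such classes. We have $-\Theta^2\leq O_l(1/D)+O(d^{-l})$, while $\Xi^2$ depends only on $j$. Therefore
\begin{align*}
i_\Sigma(z,b)\leq\zeta\cdot B_j&=\Theta\cdot\Xi+\zeta\cdot\Lambda_j+\Lambda_l\cdot B_j-\Lambda_l\cdot\Lambda_j\\
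&\leq\sqrt{\Theta^2\,\Xi^2}+\frac{\hh(\pi(b))}{\deg\pi}+O(d^{-j}).
\end{align*}
Choose $j$, then $l$, and then $\p$, $n$ and $D$ large.
\end{proof}

Now let $\pi\colon W\to\PP^1$ be the Galois closure of $\phi^k$ over $\Omega$, with $k$ as in Proposition \ref{frattini}, and let $\Delta$ be its group. Enlarge $K$ for the last time, so that $W$, the action of $\Delta$, the maps through which $\pi$ factors via $\phi^k$, and the points of $\pi^{-1}(A)$ are defined over $K$. Choose $S$ so that, in addition, $\Delta$ acts on the model and the points of $\pi^{-1}(A)$ stay distinct outside $S$. Put
\[\cR_n=\prod_{\beta\in V}R_n(\beta).\]
By Lemma \ref{groups}, this group is normalized by $G$. Moreover $\cR_n=\prod_yR(y)$ and $\cR_{n+1}=\prod_yR_1(y)$, where $y$ runs over the vertices of level $n$.

\begin{proposition}\label{step}
For every $c>0$ there is $M$ such that the following holds for large $\p$ and all $n\geq M$. If every $G_\p$-orbit on level $n$ has at least $cd^n$ elements, then $\cR_n\subseteq G_\p\cR_{n+1}$.
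\end{proposition}
\begin{proof}
We work over $K_\p$, using Lemma \ref{groups}(1). Fix $\beta\in V$ and $y\in\phi^{-n}(\beta)$, and put $U=R(y)\cap G_\p\cR_{n+1}$. This closed subgroup contains $R_1(y)$, and we must show that $U=R(y)$.

Fix $z\in\pi^{-1}(y)$, which we view as an ordering of $\phi^{-k}(y)$. The group $\Delta$ and the image of $\Gamma(y)$ on level $k$ act simply transitively on $\pi^{-1}(y)$, and the two actions commute. Match their elements according to their effect on $z$. The inertia groups at $a\in A$ then correspond to the stabilizers $\Delta_b$ of the points $b\in\pi^{-1}(a)$. By Proposition \ref{frattini}, it suffices to prove that $\Delta_bz\subseteq Uz$ for all such $a$ and $b$. Put $e=|\Delta_b|$.

\textbf{Step 1: choosing a place.} Let $\Sigma$ be the set of places given by Theorem \ref{many_targets} for $a$, $\beta$ and $n$. Remove from it $S$ and the boundedly many places where a point of $\cP_0$ meets a point of $V$. For $w\in\Sigma$, the only pair in $\cP_{n+1}\times V$ that meets at $w$ is $(\phi^n(a),\beta)$. Given $\eps>0$, for large $n$ and $\p$ we have
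\[\sum_{y^*\in\phi^{-n}(\beta)}i_\Sigma(y^*,a)=|\Sigma|\geq(\hh(a)-\eps)d^n.\]
By Lemma \ref{hodge} for the identity cover, every term is at most $\hh(a)+\eps$. The conjugates of $y$ give at least $cd^n$ equal terms, so $i_\Sigma(y,a)\geq\hh(a)-2\eps/c$. On the other hand,
\[i_\Sigma(y,a)=e\sum_{b^*\in\pi^{-1}(a)}i_\Sigma(z,b^*).\]
Applying Lemma \ref{hodge} to the $|\Delta|/e-1$ points $b^*\neq b$, we find
\[e\,i_\Sigma(z,b)\geq\frac{e\,\hh(a)}{|\Delta|}-\frac{2\eps}{c}-|\Delta|\eps.\]
This is positive if $\eps$ is small in terms of $c$, $A$ and $\pi$. So some $w\in\Sigma$ has an extension to $\Omega_\p$ at which $z$ meets $b$. Let $I$ be the inertia group of this extension.

\textbf{Step 2: computing the inertia.} No point of $V$ meets $\cP_n$ at $w$. Hence the vertices of level $n$ in each tree stay distinct at $w$, and $I$ fixes them. Suppose that a vertex $y^*$ of level $n$ meets some $u\in\cP_1$. Then its root meets $\phi^n(u)\in\cP_{n+1}$, which forces $u=a$ and $y^*=y$. By Lemma \ref{groups}(3), the group $I$ acts on $\T(y)$ through $R(y)$, and on every other $\T(y^*)$ through $R_1(y^*)$. Its image in $R(y)$ is therefore contained in $U$.

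Finally, $(y,a)_w=1$ gives $(z,b)_w=1/e$, so the orbit $Iz$ has at least $e$ elements. They all lie in $\Delta z$ and meet $b$, so they lie in $\Delta_bz$. Thus $\Delta_bz=Iz\subseteq Uz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forest}]
The orbits of $G$ on infinite paths are open and finite in number. So there is $c>0$ such that, for every $n$, each $G$-orbit on level $n$ has at least $cd^n$ elements. Let $M$ be given by Proposition \ref{step}. By Lemma \ref{groups}(3) in characteristic zero, $G\cap\cR_M$ contains the inertia groups at all but finitely many places. Lemma \ref{tame} then gives $G\subseteq G_\p\cR_M$ for large $\p$.

Suppose that $G\subseteq G_\p\cR_n$ for some $n\geq M$. Since $\cR_n$ fixes level $n$, the groups $G$ and $G_\p$ have the same orbits there. Proposition \ref{step} yields $G\subseteq G_\p\cR_{n+1}$. By induction, $G$ and $G_\p$ have the same image on every level. Both groups are closed, so they are equal. This proves Theorem \ref{forest}, and with it Theorem \ref{gal_rep}.
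\end{proof}

\section{An application of Theorem \ref{gal_rep}: unicritical polynomials}\label{sec:application}

We use the following result of Bridy, Doyle, Ghioca, Hsia and Tucker.

\begin{theorem}[{\cite[Theorem 1.3]{BDGHT}}]\label{stability}
Let $K/\Qb(t)$ be a finite extension, let $q>1$ be a prime power, and let $f=x^q+c$ with $c\in K\setminus\Qb$. If $\beta\in K$ is not periodic, then the number of irreducible factors of $f^n(x)-\beta$ over $K$ is bounded independently of $n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{unicritical}]
A translation conjugates $\phi$ to $x^q-\gamma-c_1$, and $\gamma+c_1$ is not constant. If $0$ is not periodic, then $\phi$ is geometrically eventually stable by Theorem \ref{stability}, and Theorem \ref{gal_rep} applies.

Suppose that $0$ is periodic. Let $V$ be the finite set of non-periodic points that $\phi$ maps into the cycle of $0$, and put $K=\Qb(t)(V)$. The points of $V$ are not post-critical, and they are eventually stable by Theorem \ref{stability}. The tree $\T_\infty(\phi)$ consists of one path running backwards through the cycle, with copies of the trees $\T(\beta)$, for $\beta\in V$, attached to it. So the Galois action over $K$ on $\T_\infty(\phi)$ is determined by the action on these finitely many trees. By Theorem \ref{forest}, the decomposition group of a large prime has full image over $K$. Since $K$ keeps its degree modulo large primes, the same holds over $\Qb(t)$.
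\end{proof}

\end{document}
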